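# Ultraslow Diffusion Persists at Weak Strength and at Full Density in Barrier–Well Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Klages, Wang, and Sun recently argued that sparse barriers and wells of nearly critical strength make a chaotic map diffuse logarithmically, and that normal diffusion returns at weak strength and at full density. In this Letter, we prove the logarithmic law and show that it extends to both of these regimes. At every subcritical strength, with or without a Markov partition, the map has an effective potential that is either bounded or Brownian. In the Brownian case the mean-square displacement is asymptotic to $(244/45)\sigma^{-4}\ln^4t$, where $\sigma^2$ is the variance of the potential per two-cell unit. For sparse disorder this case holds at all sufficiently weak and all nearly critical strengths, and $\sigma$ has a closed form at strength $1/4$. At full density, spreading is at least diffusive at strength $1/4$ but ultraslow on a whole interval just below it. For the companion lattice model we obtain the exact amplitude at every subcritical strength.

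---

Picture a long corridor divided by swing doors. Each is slightly easier to push one way than the other, and they have been hung at random. No single door holds you up for long. Yet some stretches contain a surplus of doors set against you, and the time needed to get through grows exponentially with that surplus. This is Sinai diffusion [1], whose mean-square displacement (MSD) grows as $\ln^4t$. Its limit law is due to Kesten [2] and Golosov [3], and Ref. [4] gives a renormalization treatment.

Less is known for deterministic motion. Radons [5] obtained Sinai diffusion in disordered maps with Markov partitions. For recurrent walks on strips of finite width, Bolthausen and Goldsheid [6] proved Sinai behavior outside an algebraic set of parameters, and Shapira and Cohen [7] studied its emergence for active particles. Without a Markov partition the motion has unbounded memory. For such systems Aimino and Liverani [8] proved loss of memory, and Dolgopyat and Karagulyan [9] proved a central limit theorem under a strong drift. Liu *et al.* [10] introduced a map and a lattice walk with independent barriers and wells of bounded strength. From simulations and a scaling argument they proposed $\mathrm{MSD}\sim A\ln^4(t/\tau)$, with a nonuniversal prefactor $A$, for sparse disorder near a critical strength. They reported normal diffusion away from that strength and at full density, and they regarded the mechanism as distinct from Sinai's.

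In this Letter, we prove that the mechanism is Sinai's, acting in an effective potential that differs from the imposed one. This fixes the amplitude and the limit law, and it changes the phase diagram of Ref. [10]. Complete proofs are in the Supplemental Material (SM) below.

Divide the line into units $U_k=[2k-1,2k+1)$. Independently, each unit is a barrier B, an empty unit O, or a well W, with $V_k=1,0,-1$ and probabilities $r/2,\,1-r,\,r/2$. The map $Q_1$ of Ref. [10] is $x_{t+1}=T(x_t)$, where

$$T(x)=3x-2\lfloor x+\tfrac12\rfloor+\varepsilon V_k\,\mathrm{sgn}(x-2k),\qquad x\in U_k,\tag{1}$$

and $0<\varepsilon<\varepsilon_c=1/3$. The point $x_0$ is uniform in $U_0$, and averages run over $x_0$ and the landscape. The lattice walk $Q_2$ starts at $0$ and jumps with probabilities

$$q_{i,i\pm1}=\frac{1+e(V_i-V_{i\pm1})}{2+c},\qquad 0<e<\tfrac12,\quad c\ge2.\tag{2}$$

Otherwise it stays put. Let $\xi$ have the Kesten–Golosov density

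$$\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{2j+1}\exp\!\big[-(2j+1)^2\pi^2|y|/8\big],$$

whose second moment is $61/45$.

**Theorem 1.** For all $0<r\le1$ and $0<\varepsilon<1/3$, the map $Q_1$ has a constant $\sigma(r,\varepsilon)\ge0$, defined below Eq. (8), with the following properties.

(a) If $\sigma>0$, then $\sigma^2x_t/(2\ln^2t)$ converges in law to $\xi$, and

$$\mathrm{MSD}(t)=\frac{244}{45\,\sigma^4}\,\ln^4t\;[1+o(1)].\tag{3}$$

(b) If $\sigma=0$, the mean time to leave $[-n,n]$ is at most $Cn^2$ in every realization. Spreading is then at least diffusive.

(c) If some periodic landscape built from units of positive probability carries a current, then $\sigma>0$.

**Theorem 2.** There is $\eta_0>0$ such that the following holds for $Q_1$.

(a) For $0<r<1$, one has $\sigma>0$ whenever $\varepsilon$ lies in $(0,\eta_0)$, $(\frac14-\eta_0,\frac14]$, or $(\frac13-\eta_0,\frac13)$. Moreover,

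$$\sigma^2(r,\tfrac14)=\tfrac12\,r^2(1-r)\ln^2\tfrac43.\tag{4}$$

(b) For $r=1$, one has $\sigma>0$ for all $\varepsilon\in(\frac14-\eta_0,\frac14)$, whereas $\sigma=0$ for $\varepsilon\in\{\frac18,\frac16,\frac15,\frac14,\frac27,\frac3{10},\frac5{16}\}$.

**Theorem 3.** For $Q_2$, let $0<r<1$ and $0<e<1/2$, and put $\kappa=2\,\mathrm{artanh}\,2e-4\,\mathrm{artanh}\,e>0$ and $\sigma^2=\kappa^2r^2(1-r)/2$. Then $\sigma^2x_t/\ln^2t$ converges in law to $\xi$, and

$$\mathrm{MSD}(t)=\frac{244}{45\,\kappa^4r^4(1-r)^2}\,\ln^4t\;[1+o(1)].\tag{5}$$

The mechanism is easiest to see in $Q_2$. Its stationary weights are $\exp(-\Psi_i)$, with $\Psi_{i+1}-\Psi_i=2\,\mathrm{artanh}[e(V_{i+1}-V_i)]$. A step of height two does not equal two steps of height one, so

$$\Psi_n-\Psi_0=2\,\mathrm{artanh}(e)\,(V_n-V_0)-\kappa N_n,\tag{6}$$

where $N_n$ is the number of adjacent pairs BW minus the number of pairs WB. These pairs are the directional channels of Ref. [10]. With $Y_k=V_k^2-r$, the bond $(k,k+1)$ contributes

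$$\tfrac r2(V_k-V_{k+1})+\tfrac12(V_kY_{k+1}-Y_kV_{k+1})$$

to $N_n$. The first term telescopes. The products are mutually orthogonal, each with variance $r^2(1-r)$. Hence

$$\mathrm{Var}\,N_n=\tfrac12r^2(1-r)\,n+O(1).\tag{7}$$

Independent channels would give $r^2n/2$. The extra factor $1-r$ explains the nonmonotonic dependence on density, and it places the slowest spreading at $r=2/3$.

Since $\kappa=4e^3+O(e^5)$, weak disorder is hard to recognize in simulations. As a rough estimate, not used in the proofs, $\Psi$ reaches order one only after a time of order $\sigma^{-4}\propto e^{-12}$.

The map has no detailed balance, so we define its potential through crossings. For a word $u$ occupying the units $a,\dots,b$ with $a<b$, let $C_\to$ be the set of points of $U_a$ whose orbits reach $U_b$ through the intermediate units only. Define $C_\leftarrow\subset U_b$ likewise, and set

$$\Phi(u)=\ln\big(|C_\leftarrow|/|C_\to|\big),\tag{8}$$

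with $\Phi=0$ for a single letter. The key estimate is that stationary densities vary by a bounded factor within a unit, uniformly over all landscapes (Sec. II of the SM). It makes $\Phi$ additive up to a bounded error. The limit $\sigma^2=\lim_n\mathrm{Var}\,\Phi(V_1\cdots V_n)/n$ then exists, and Theorem 1 follows (Secs. III and IV). At $\varepsilon=1/4$ the potential has the form (6), up to a bounded term, with $\kappa=\ln(4/3)$ (Sec. V).

At full density the pairs BW and WB alternate, so $N_n$ is bounded. The map, however, also responds to longer patterns. The periodic word BBWBWW differs from its mirror image, and at $\varepsilon=\frac14-\delta$ it carries a current proportional to $\delta\ln(1/\delta)$ (Sec. VI). Logarithmic response of this kind is known for uniformly biased maps from the work of Groeneveld and Klages [11]. Here it makes the fully disordered map ultraslow, which cannot happen in $Q_2$.

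In summary, barrier–well disorder produces Sinai diffusion with the amplitudes (3)–(5). Lowering the strength never restores normal diffusion in the sparse walk $Q_2$, and arbitrarily weak sparse disorder is ultraslow in $Q_1$ too. At full density the transport type of $Q_1$ depends sensitively on $\varepsilon$. The classification for $Q_1$ is not complete. We give no value for $\eta_0$, and we do not decide whether $\sigma>0$ at the strengths not listed in Theorem 2, including $r=1$ near $\varepsilon_c$.

*Data availability.* No simulations or computer calculations were used.

---

## Supplemental Material

Countable sets, such as the orbits of discontinuities, are ignored. Reflecting the landscape then reflects the dynamics. Unless stated otherwise, constants $c,C>0$ depend only on $\varepsilon$, and $f\asymp g$ means $cg\le f\le Cg$.

### I. The interval chain

Each cell $[m,m+1)$ has a shift $s_m$. The two shifts of a unit are $(-\varepsilon,+\varepsilon)$ for B, $(0,0)$ for O, and $(+\varepsilon,-\varepsilon)$ for W. The left half of cell $m$ maps onto $[m+s_m,m+\frac32+s_m)$, and the right half onto $[m-\frac12+s_m,m+1+s_m)$. One step moves a point by at most one unit.

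We use a version of Hofbauer's Markov extension [12]. A state is an interval $I$ inside a half-cell. Cut $T(I)$ at the multiples of $1/2$, and move to a piece $I'$ with probability $|I'|/(3|I|)$. If $x_0$ is uniform in the initial state, then $x_t$ is uniform in the current state, given the earlier ones. A visit to a whole half-cell is a *renewal*, and the *age* is the time since the last renewal.

At most two pieces of $T(I)$ are incomplete. So at most $2^n$ paths of length $n$ lead from a half-cell without renewal, and each carries density $2\cdot3^{-n}$. Summing over $n$ shows that the mean time between renewals is at most $3$, and that **the density of $x_t$ never exceeds $6$**.

**Lemma 1.** (a) Adjacent half-cells are joined, in both directions, by paths of at most $C$ steps within their cells. Four steps suffice, except rightward between two cells of shift $-\varepsilon$ and leftward between two cells of shift $+\varepsilon$.

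(b) A state of length at least $\eta$ is joined to every half-cell within distance $10$ by a path of at most $C(\eta)$ steps.

*Proof.* (a) The halves of a cell cover each other in one step. By reflection, it remains to lead $[0,\frac12)$ to $[1,\frac32)$. If $s_0\ge0$, one step suffices. Otherwise the first step gives $[1,1+\ell)$ with $\ell=\frac12-\varepsilon>\frac16$, and there are three cases.

- If $s_1=0$, the next image contains $[1,\frac32)$.
- If $s_1=\varepsilon$, it contains $[\frac32,\frac{11}6)$, whose image contains $[1,\frac32)$.
- If $s_1=-\varepsilon$, the length evolves as $\ell\mapsto3\ell-\varepsilon$. It grows to $\frac12$ because $\ell>\varepsilon/2$.

(b) If $T(I)$ contains no half-cell, one of its pieces has length at least $3|I|/2$. Iterate this and apply (a). ∎

In a periodic landscape, the chain modulo the period therefore has a unique stationary law $\Pi$. The density $\rho=\sum_I\Pi(I)\mathbf 1_I/|I|$, extended periodically, satisfies

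$$\rho(y)=\tfrac13\sum_{Tx=y}\rho(x).\tag{S1}$$

States of age $n$ contribute at most $2(2/3)^n$ per period to $\sum_I\Pi(I)/|I|$. By the ergodic theorem for the chain, almost every orbit has a velocity that is a fixed positive multiple of the current $J=\int(Tx-x)\rho\,dx$, integrated over one period.

A *box* is a finite word with reflecting ends. It is obtained by alternating the word with its mirror image and folding. By uniqueness, $\Pi$ is mirror symmetric and descends to the box.

### II. Uniform bounds on the stationary density

Call $m$ a *gate cell* if $s_m\le0$. Every unit contains one. Its *gate* $G_m=[m+\frac{1-s_m}3,m+\frac12)$ is the set of all $x<m+1$ with $Tx\ge m+1$. Fix a gate cell $m_0$, and let $\nu(y)$ be the least $n\ge0$ with $y\in T^n(-\infty,m_0+1)$.

**Lemma 2.** If $|y-y'|\le4$, then $|\nu(y)-\nu(y')|\le C$.

*Proof.* For $\varepsilon\le1/4$, the map sends left half-lines onto left half-lines, because $m+s_m\le m+\frac12+s_{m-1}$. So $\nu$ is nondecreasing, and Lemma 1 gives the claim.

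Let $\varepsilon>1/4$. We show by induction that on each gate from $G_{m_0}$ onward, $\nu$ is nondecreasing and takes at most two consecutive values. Suppose this holds on $G_0$. Every route to the next gate passes through $T(G_0)=[1,\frac32+s_0)$.

If $s_0=s_1=-\varepsilon$, the part of $[1,\frac32)$ reached by any given time is an initial segment $[1,1+\ell)$. This form is preserved both by the inflow from $G_0$ and by $\ell\mapsto3\ell-\varepsilon$. Once the segment meets $G_1$, we have $3\ell-\varepsilon>1$, so one more step covers $G_1$.

The other possible sign patterns of the shifts, from cell $0$ to the next gate cell, are as follows.

| Pattern | $j$ | Leading image at step $j$ |
|---|---|---|
| $(0,\le0)$ | 1 | $[1,\frac32)$ |
| $(0,+,-)$ | 2 | $[1+\varepsilon,\frac52+\varepsilon)$ |
| $(-,0)$ | 2 | $[1,\frac52-3\varepsilon)$ |
| $(-,+,\le0)$ | 3 | $[1+4\varepsilon,\frac52+\varepsilon)$ |
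| $(-,+,+,-)$ | 4 | $[13\varepsilon-1,\frac72+\varepsilon)$ |

In the last two rows the second image is $[1+\varepsilon,\frac52-2\varepsilon)$. At step $j$, the branches other than the leading one stay below $\frac73$ and $\frac{10}3$, respectively. In every row, then, one increasing branch of $T^j$ covers the next gate, no other branch meets it at step $j$, and none meets it earlier. On the next gate, $\nu$ therefore equals $j$ plus its value at the corresponding point of $G_0$. This completes the induction.

An optimal route to $y\ge m_0+1$ passes through the last gate cell lying wholly to the left of $y$. Thus $\nu\le\nu(y)+1$ on that whole gate, whose length is at least $1/18$. Lemma 1(b) gives $\nu(y')\le\nu(y)+C$. For $y<m_0+1$ it gives $\nu(y')\le C$ directly. ∎

**Lemma 3.** In every periodic landscape, put $\rho_k=\inf_{U_k}\rho$. Then

$$\sup_{U_k}\rho\;\asymp\;\rho_k\;\asymp\;\rho_{k+1}\;\asymp\;\Pi(H)\quad\text{for all half-cells }H\subset U_k,\tag{S2}$$

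with constants independent of the landscape and its period.

*Proof.* Lemma 1 and Eq. (S1) give $\rho_k\asymp\rho_{k+1}$. They also show that nearby half-cells have comparable $\Pi$, and that $\Pi(H)\le C\rho_k$.

*Step 1.* We find $\lambda>1$ such that, whenever some orbit goes from $U_i$ to $U_k$ in $n$ steps,

$$\rho_i\le C(3/\lambda)^n\rho_k.\tag{S3}$$

By reflection, assume $k>i$. Take $m_0$ in $U_{i+1}$ and define

$$g(n)=\inf\{\rho(y):\ y\ge m_0-1,\ \nu(y)\le n\}.$$

Then $g(0)\ge c\rho_i$ and $g(n)\ge g(n-1)/3$.

Every point has at least two preimages under $T^2$. Indeed, points of $[m+s_m,m+1+s_m)$ have two preimages in cell $m$. Any other point has a preimage in the middle third of a cell, which is a point of the first kind.

Let $n\ge C$ and $\nu(y)\in\{n-1,n\}$. One second preimage of $y$ has $\nu\le n-2$. Another has $\nu\le n+C$ by Lemma 2, so its optimal route reaches $\{\nu\le n-2\}$ within $C+2$ backward steps. Equation (S1) gives

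$$g(n)\ge\tfrac19\big(1+3^{-C-2}\big)\,g(n-2).$$

By Lemma 2, $\nu\le n+C$ on all of $U_k$. This proves (S3) with $\lambda^2=1+3^{-C-2}$.

*Step 2.* Choose $p$ with $2^{1/p}<\lambda$. There are finitely many local landscapes. So the points that hit a multiple of $1/2$ within $p$ steps are separated by some $\eta>0$. Call a state *long* if its length is at least $\eta$, and *short* otherwise. A short state splits into at most two pieces in $p$ steps. Hence at most $C2^{n/p}$ paths of length $n$ from a given state pass through short states only.

By Lemma 1(b) and stationarity, the long states in $U_i$ have total weight at most $C\rho_i$. Put $D_k=\sum_{I\subset U_k}\Pi(I)/|I|$, which bounds $\sup_{U_k}\rho$. Each step transports $\Pi(I)/|I|$ with the factor $1/3$. Decomposing by the last long state and using (S3), we get

$$D_k\le C\sum_{n\ge0}(2n+1)\,2^{n/p}\,3^{-n}(3/\lambda)^n\rho_k\le C\rho_k.$$

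*Step 3.* States in $U_k$ shorter than $\eta'$ have weight at most $\eta'D_k$, while the total weight is at least $2\rho_k$. For a small fixed $\eta'$, the longer states therefore have weight at least $\rho_k$. Lemma 1(b) gives $\Pi(H)\ge c\rho_k$. ∎

### III. The effective potential

Place the word $u$, occupying units $a,\dots,b$, in any box. Let $h(x)=1$ if the first visit of the orbit to $U_a\cup U_b$ at a time $t\ge0$ is to $U_a$, and $h(x)=0$ otherwise. Then $h-h\circ T=\mathbf 1_{C_\to}-\mathbf 1_{C_\leftarrow}$. Integrating against $\rho$ and using (S2) gives

$$\Phi(u)=\ln(\rho_a/\rho_b)+O(1).\tag{S4}$$

Writing $\bar u$ for the reversed word, we obtain

$$|\Phi(uv)-\Phi(u)-\Phi(v)|\le C_0,\qquad\Phi(\bar u)=-\Phi(u).\tag{S5}$$

Put $\Psi_k=\Phi(V_0\cdots V_k)$ for $k\ge0$ and $\Psi_k=-\Phi(V_k\cdots V_0)$ for $k<0$. In every box, after normalization, $\rho_k\asymp\exp(-\Psi_k)$.

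A function obeying (S5) is a quasimorphism, and the next lemma is a version of known limit theorems [13,14]. We include a proof.

**Lemma 4.** The limit defining $\sigma$ exists, and $n^{-1/2}\Psi_{\lfloor n\cdot\rfloor}$ converges in law, locally uniformly, to $\sigma$ times a two-sided standard Brownian motion. Moreover, $\sigma=0$ if and only if $\Phi$ is bounded on words of positive probability.

*Proof.* Reversal symmetry makes $\Phi(V_1\cdots V_n)$ centered. Its standard deviation $\omega_n$ obeys $|\omega_{2n}-\sqrt2\,\omega_n|\le C_0$. So $\omega_p/\sqrt p$ converges to some $\sigma$ along $p=2^j$.

Split the word into dyadic blocks, down to length $p$. Then $\Psi_n$ is the sum of $\Phi$ over the complete blocks of length $p$, plus the defects in (S5) at the levels $2^i>p$, plus $O(p+\ln n)$. At each level the defects are independent, centered, and bounded by $C_0$. By Doob's inequality, the maximum over $n\le M$ of their total has $L^2$ norm at most

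$$\sum_{i>j}2C_0\sqrt{M/2^i}\le C\sqrt{M/p}.$$

Apply Donsker's theorem to the block sums and let $p\to\infty$. The two half-lines are independent up to $O(1)$. This proves the convergence statements.

If $\Phi$ is bounded, then $\sigma=0$. Conversely, suppose $|\Phi(u)|\ge2C_0+1$ for a word of length $p$ and probability $P(u)>0$. Given any one block of length $p$, the conditional mean of $\Phi(V_1\cdots V_{np})$ is within $2C_0$ of that block's value. These $n$ conditional means are orthogonal. Bessel's inequality gives $\omega_{np}^2\ge nP(u)$, so $\sigma>0$. ∎

*Proof of Theorem 1(c).* Suppose a periodic landscape has $J>0$, so that almost every orbit tends to $+\infty$. A set of positive measure in $U_0$ never returns to $U_0$, since otherwise almost every point would return infinitely often. For words of more and more periods, $|C_\to|$ is therefore bounded below, while $|C_\leftarrow|\to0$. So $\Phi$ is unbounded. The case $J<0$ is the mirror image. ∎

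### IV. Localization and the mean-square displacement

We need two estimates. The first is

$$P\big(x_t\in U_l,\ x_s\in U_k\text{ for some }s\le t\big)\le C\exp(\Psi_k-\Psi_l).\tag{S6}$$

To prove it, decompose by the last visit to $U_k$. Since the density never exceeds $6$, the probability is at most $6\sum_{n\le t}|E_n|$, where

$$E_n=\{x\in U_k:\ Tx,\dots,T^nx\notin U_k,\ T^nx\in U_l\}.$$

Take a box so large that its ends play no role. The sets $T^{-(t-n)}E_n$ are disjoint subsets of $T^{-t}U_l$. Invariance gives $\rho_k\sum_n|E_n|\le\int_{U_l}\rho$, and (S6) follows from (S2).

For the second estimate, take half-cells $H\subset U_k$ and $H'\subset U_z$ in a box, and define

$$\mathrm{cap}(H,H')=\Pi(H)\,P_H(\text{hit }H'\text{ before returning to }H).$$

For any stationary chain, this equals $\frac12\sum\Pi(I)P(I,I')[h(I)-h(I')]^2$, where $h$ is the probability of hitting $H$ before $H'$. Keep only the transitions on the paths of Lemma 1(a). Then (S2) and the Cauchy–Schwarz inequality give

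$$\frac1{\mathrm{cap}(H,H')}\le C\sum_{j\text{ between }k\text{ and }z}\exp\Psi_j.\tag{S7}$$

Each excursion from $H$ spends mean time $\Pi(S)/\Pi(H)$ in a set $S$ of states. By Wald's identity, the mean time spent in $S$ before hitting $H'$ is at most $\Pi(S)/\mathrm{cap}(H,H')$. Apply this with $S=H$ to each half-cell, and recall that renewal cycles have mean length at most $3$. From any half-cell, the mean hitting time of $H'$ is then at most

$$C\sum_k\ \sum_{j\text{ between }k\text{ and }z}\exp(\Psi_j-\Psi_k).\tag{S8}$$

If $\Psi$ is bounded, (S8) proves Theorem 1(b).

Now let $\sigma>0$ and $\Gamma=\ln t$. We follow Sinai's valley argument [1], using the following fact [2,15]. Almost surely, a two-sided standard Brownian motion has a unique valley around the origin whose two slopes have height greater than $1$ and contain no countermove of height $1$ or more. Its bottom and the tops of its slopes are unique extrema, and the position of its bottom has the law of $\xi$.

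Fix $\zeta>0$. By Lemma 4, the following holds with a probability tending to one as $t\to\infty$ and then $\theta\to0$. There are integers $z_-<z<z_+$, with $z_-<0<z_+$ and $|z_\pm|\le\Gamma^2/\theta$, such that $\sigma^2z/\Gamma^2$ is within $\zeta$ of the Brownian bottom in a suitable coupling. Taking $z\ge0$ by symmetry, they satisfy:

1. $\Psi_{z_\pm}\ge\Psi_z+(1+\theta)\Gamma$.
2. $\Psi_{z_-}\ge\max_{[0,z]}\Psi+\theta\Gamma$.
3. $\Psi_j-\Psi_k\le(1-\theta)\Gamma$ for $z_-\le k\le j\le z$.
4. $\Psi_k\ge\Psi_z+\theta\Gamma$ for $k\in[z_-,z_+]$ with $|k-z|>\zeta\Gamma^2$.

Use the box $[z_-,z]$, whose dynamics agrees with the true one until an end unit is reached. By (S7) and item 2, the probability of reaching $U_{z_-}$ first is $O(\Gamma^2t^{-\theta})$. By (S8) and item 3, the mean time to reach $U_z$ is $O(\Gamma^4t^{1-\theta})$. So the particle reaches $U_z$ before time $t$ with probability tending to one.

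By (S6) and item 1, it then visits $U_{z_\pm}$ by time $t$ with probability $O(t^{-\theta})$. By (S6) and item 4, it is elsewhere in the valley, more than $\zeta\Gamma^2$ units from $z$, with probability $O(\Gamma^2t^{-\theta})$. Since units have length $2$, this proves $\sigma^2x_t/(2\Gamma^2)\Rightarrow\xi$.

It remains to control the tails. For large $t$, disjoint stretches of $\lceil\Gamma^2\rceil$ units independently have $\Phi\ge4\Gamma$ with probability at least some $q>0$. By (S6), the particle crosses such a stretch by time $t$ with probability at most $Ct^{-3}$. Treating both directions alike,

$$P\big(|x_t|>(2j+2)\lceil\Gamma^2\rceil\big)\le2(1-q)^j+Ct^{-3}.$$

Since $|x_t|\le2t+1$, the variables $x_t^2/\Gamma^4$ are uniformly integrable. Equation (3) follows from $4\langle\xi^2\rangle=244/45$.

For $Q_2$, the stationary weights are exactly $\exp(-\Psi_i)$, and the word function $-\kappa N$ obeys (S5). The argument above applies with sites in place of units and half-cells, and with $1$ in place of the density bound $6$. Equations (6) and (7) identify $\sigma$, which proves Theorem 3.

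### V. Solvable strengths

*Strength $1/4$.* Measure position in quarters from the center of a unit. Label the intervals $[j,j+1]$ of its right half by $j=0,\dots,3$. Let $t_j$ be the probability that a point uniform in interval $j$ leaves the unit on the left. The mirror interval has probability $1-t_j$. Each $t_j$ is the average over the three intervals in its image, with value $0$ beyond the right end. The images and the solutions are:

| | $j=0$ | $j=1$ | $j=2$ | $j=3$ | $(t_0,t_1,t_2,t_3)$ |
|---|---|---|---|---|---|
| B | $[1,4]$ | $[4,7]$ | $[-1,2]$ | $[2,5]$ | $(\frac16,0,\frac13,\frac16)$ |
| O | $[0,3]$ | $[3,6]$ | $[-2,1]$ | $[1,4]$ | $(\frac38,\frac18,\frac58,\frac38)$ |
| W | $[-1,2]$ | $[2,5]$ | $[-3,0]$ | $[0,3]$ | $(\frac49,\frac13,\frac59,\frac49)$ |

Stationary densities are constant on these intervals. A well therefore feeds interval 3 of its neighbor uniformly, and an empty unit feeds intervals 2 and 3 equally. A barrier feeds a mixture of interval 3 alone and intervals 1, 2, 3 equally. The weights of this mixture are irrelevant, because $t_3=(t_1+t_2+t_3)/3$ in every row.

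The probability $p(X|Y)$ of crossing unit $X$ when arriving from unit $Y$ thus depends only on these two letters. For $X=$ B, O, W it equals $\frac14,\frac12,\frac12$ if $Y=$ O, and $\frac16,\frac38,\frac49$ otherwise.

In a box, let $\varphi_k\asymp\rho_k$ be the flux in either direction between units $k$ and $k+1$. Zero net current requires

$$\varphi_{k-1}\,p(V_k|V_{k-1})=\varphi_k\,p(V_k|V_{k+1}).$$

Up to $O(1)$, therefore, $-\Psi_n$ is the sum over bonds of $\ln[p(V_{k+1}|V_k)/p(V_k|V_{k+1})]$. An antisymmetric function on three letters is a gradient plus its circulation times the summand of $N_n$. The circulation around O, B, W is $\ln(\frac23\cdot\frac83\cdot\frac34)=\ln\frac43$. So $\Psi_n=-N_n\ln\frac43+O(1)$, and Eq. (7) gives Eq. (4).

*Full density.* Each of the seven strengths in Theorem 2(b) can be written as $p/q$ with $q$ even and $q/2-p\le3$. Then $\rho$ is constant on the intervals of the grid $\mathbb Z/q$. The gate of a well ends at a grid point and has length $(\frac12-\varepsilon)/3\le1/q$. Hence wells emit with one fixed profile.

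In a box, a run of barriers between two wells, possibly empty, is mirror symmetric and is fed with this profile from both ends. Zero current forces the two inflows to be equal. The densities delivered to the two wells are then mirror images, so the fluxes transmitted through these wells are equal. Each well transmits equal fluxes in both directions, so all wells transmit the same flux.

By (S2), this flux is comparable to $\rho_k$ at each well. Thus $\Phi$ is bounded on words that begin and end with W. Since $\Phi(\mathrm B^m)=0$ by symmetry, (S5) shows that $\Phi$ is bounded on all words in B and W. Hence $\sigma(1,\varepsilon)=0$.

### VI. Currents in periodic landscapes

By Theorem 1(c), the remaining claims of Theorem 2 follow from three nonzero currents.

**A. Nearly critical strength.** Take the periodic word BWO, with the barrier centered at $0$, and give $\rho$ mass one per period. The net flux through the fixed point $1-\varepsilon/2$ is

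$$\frac J6=\int_{1/3-\varepsilon/2}^{1/2}\rho\,dx-\int_{3/2}^{3/2+(1-3\varepsilon)/6}\rho\,dx.$$

Since $\rho\le6$, the second integral is at most $1-3\varepsilon$. Renewals have total weight at least $1/3$, so one of the twelve half-cells has weight at least $1/36$. No two consecutive cells have shift $-\varepsilon$. Moving rightward with Lemma 1(a), we find that $\rho$ has a positive lower bound on $[0,\frac12)$ that is independent of $\varepsilon$. Hence $J>0$ for all $\varepsilon$ close to $1/3$.

**B. Logarithmic response.** Fix a periodic word and put $\varepsilon=\varepsilon_0\pm\delta$. We take either $\varepsilon_0=0$ with the grid $\mathcal G=\mathbb Z/2$, or $\varepsilon_0=1/4$ with $\mathcal G=\mathbb Z/4$. Let $T_0$ and $\rho^0$ be the map and its stationary density at $\varepsilon_0$, and give $\rho$ the same mass as $\rho^0$. Constants may now depend on the word, but not on $\delta$.

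**Lemma 5.** Suppose that $T_0$ has zero current, and that the one-sided orbits of grid points satisfy $T_0^n(g^\pm)=g+n\chi(g^\pm)+O(1)$. Extend $\chi$ linearly over each grid interval. Then

$$J=\delta\log_3(1/\delta)\,[A+o(1)],\qquad A=\lim_{\delta\to0}\frac1\delta\int(\chi\circ T-\chi\circ T_0)\,\rho\,dx,$$

provided that the limit exists.

*Proof.* The endpoints of a state of age $n$ have the form $g+\delta d$, with $g\in\mathcal G$, $d\in\mathbb Z$, and $|d|\le3^n$. These states contribute $O((2/3)^n)$ to the variation of $\rho$. So $\rho$ has uniformly bounded variation. Its variation at distance more than $K\delta$ from $\mathcal G$ is at most $\omega(K)$, where $\omega(K)\to0$ as $K\to\infty$, uniformly in $\delta$.

Let $L$ and $L_0$ be the transfer operators of $T$ and $T_0$, and put $F=(L-L_0)\rho$. On each branch, $F$ is the difference between a step function and a translate of it by at most $\delta$. So $F$ has zero mean, bounded variation, and $\|F\|_1=O(\delta)$. After redefining $\omega$, its $L^1$ norm at distance more than $K\delta$ from $\mathcal G$ is at most $\delta\omega(K)$.

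On grid intervals, $T_0$ acts as a finite Markov chain. It is irreducible by Lemma 1, which also holds at $\varepsilon=0$, and aperiodic because some interval covers itself. Let $\gamma<1$ be a mixing rate. Averaging $F$ over the intervals of $3^{-j}\mathcal G$ costs $O(3^{-j})$ in $L^1$, and $L_0^j$ makes the averaged function constant on grid intervals. Thus

$$\|L_0^kF\|_1\le C3^{-j}+C\delta\gamma^{k-j}\qquad(j\le k).$$

Put $n=\lfloor\log_3(1/\delta)\rfloor$ and $j=\lfloor(k+n)/2\rfloor$. The terms with $k\ge n$ then sum to $O(\delta)$.

The same mixing argument gives $L_0^k\rho\to\rho^0$, so $\rho-\rho^0=\sum_{k\ge0}L_0^kF$. In particular, $\rho\to\rho^0$ in $L^1$. Since $T_0$ has zero current,

$$J=\sum_{k<n}\int(T_0x-x)\,L_0^kF\,dx+O(\delta)=\int(T_0^nx-x)\,F\,dx+O(\delta).$$

A point within $K\delta$ of the grid follows a one-sided grid orbit for $n-O_K(1)$ steps. For such points, $T_0^nx-x=n\chi(x)+O_K(1)$. Therefore

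$$J=n\int\chi F\,dx+O\big(n\delta\,\omega(K)\big)+O_K(\delta).$$

Finally, $\int\chi F\,dx=\int(\chi\circ T-\chi\circ T_0)\rho\,dx$. Let $\delta\to0$ and then $K\to\infty$. ∎

The description of endpoints has two further consequences. Away from the grid, $\rho\to\rho^0$ uniformly. On $(g-\delta,g)$ and $(g,g+\delta)$, the variation of $\rho$ tends to zero. Along any subsequence, $\rho$ therefore has constant limits $f(g^-)$ and $f(g^+)$ on these intervals, after passing to a further subsequence. In both cases below, Eq. (S1) determines the relevant limits uniquely.

**C. Weak strength.** Take $\varepsilon=\delta$ and the word BWO. Its shifts have signs $(-,+,+,-,0,0)$, which we index by $m=0,\dots,5$. Here $\rho^0=1$ and $\chi(x)=2(x-\lfloor x+\frac12\rfloor)$.

Write $a_m$ and $b_m$ for the limits $f$ to the left and right of $m+\frac12$. The function $\chi$ has slope $2$ and jumps by $-2$ at half-integers, which have three preimages in each cell. So a cell with positive shift contributes $2-\frac23(2+a_m)=\frac23(1-a_m)$ to $A$. A cell with negative shift contributes $-\frac23(1-b_m)$. With brackets denoting indicators, Eq. (S1) gives

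$$3a_m=2+a_{m-1}[s_{m-1}\ge0]+b_{m+1}[s_{m+1}<0],$$
$$3b_m=2+a_{m-1}[s_{m-1}>0]+b_{m+1}[s_{m+1}\le0].$$

Hence $a_1=b_0=\frac23$, $b_5=\frac89$, $b_4=\frac{26}{27}$, $a_2=\frac89+\frac13b_3$, and $b_3=\frac{80}{81}+\frac13a_2$. It follows that

$$A=\tfrac23(b_3-a_2)=\tfrac4{81}\neq0.$$

**D. Full density just below $1/4$.** Take $\varepsilon=\frac14-\delta$ and the word BBWBWW. We use the coordinates of Sec. V, read outward on each side of a unit.

Left-sided grid orbits cross a barrier as $-3\to-2\to1\to4\to5$ and a well as $-3\to0\to1\to2\to5$. All other left-sided orbits join this track. They follow $3\to2\to7$ and $0\to-1\to-4$ in a barrier, and $4\to3\to0$ and $-1\to-2\to3$ in a well. Right-sided orbits are the mirror images. Each unit takes four steps, so $\chi(g^\mp)=\pm\frac12$.

For a side of a well, put $\beta=\frac5{36}$ if it faces a barrier and $\beta=0$ otherwise. Let $\bar\beta$ be the value for the opposite side. Substitution in (S1) verifies that $\rho^0$ has the following values $(d_0,d_1,d_2,d_3)$:

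- barrier side facing a well: $(\frac12,\frac5{12},\frac34,\frac74)$;
- barrier side facing a barrier: $(\frac12,\frac58,\frac34,\frac98)$;
- well side: $\big(\frac92-\frac{9\beta+3\bar\beta}8,\ 3,\ \frac52+\frac{3\beta+\bar\beta}8,\ 2-2\beta\big)$.

The two fluxes across each unit boundary are equal, so $T_0$ has zero current.

On grid interval $j$ we have $T=T_0+\tau_j\delta$, with $\tau_j=\pm1$. The displacement points inward in barriers and outward in wells. Let $e_j$ be the end of interval $j$ toward which it points. Under $T_0$, the ends $0,1,2,3$ of a barrier map to $1,4,-1,2$, and the ends $1,2,3,4$ of a well map to $2,5,0,3$.

The function $\chi$ rises by $1$ across each grid interval and jumps by $-1$ at grid points. Interval $j$ is pushed across such a jump at two interior points and at $e_j$. Hence

$$A=\tfrac13\sum_j\tau_j\,[d_j-f(e_j)].$$

The two one-sided limits of $f$ agree, because by (S1) each satisfies

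$$3f(g)=\sum_{j:\ g\text{ interior to }T_0(j)}d_j+\sum_{j:\ T_0e_j=g}f(e_j).$$

This system has no cycles and is solved in the following order.

- On a well side, $f(1)=3-\beta$, and $y:=f(2)=\frac52+\frac\beta{24}+\frac{\bar\beta}8$.
- On a barrier side facing a barrier, $f(3)=\frac34$ and $f(2)=\frac58$.
- On a barrier side facing a well side with value $y$, $f(3)=\frac34+\frac y3$ and $f(2)=\frac5{12}+\frac y9$.
- In a barrier, $f(0)=\frac12$ and $f(1)=\frac5{12}+\frac13f(-2)$.
- On a well side facing a barrier side with value $f^{\mathrm B}(1)$, $f(4)=\frac{19}{12}+\frac13f^{\mathrm B}(1)$ and $f(3)=1+\beta+\frac13f(4)$.

The two sides that face each other in the pair WW are mirror images, so their contributions cancel. By the same pairing of mirror sides, $\sum_j\tau_jd_j=0$. The isolated well has $y=y_1=\frac52+\frac5{216}$ on both sides. The pair WW has $y=y_2=\frac52+\frac5{864}$ on its outer sides.

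In $\sum_j\tau_jf(e_j)$, the pair BB contributes $\frac{11}{27}(y_2-y_1)$, and the isolated barrier contributes the opposite amount. In the wells, everything cancels between mirror sides except the terms $\pm\frac49f^{\mathrm B}(1)$. On the outer sides of BB, $f^{\mathrm B}(1)=\frac58$. On the left and right sides of the isolated barrier it equals $\frac59+\frac{y_2}{27}$ and $\frac59+\frac{y_1}{27}$, respectively. Therefore

$$\sum_j\tau_jf(e_j)=\frac4{243}(y_2-y_1)=-\frac5{17496},\qquad A=\frac5{52488}\neq0.$$

By Lemma 5, $J>0$ for all sufficiently small $\delta>0$. The word contains only B and W, so it has positive probability for every $0<r\le1$. This completes the proof of Theorem 2. ∎
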